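# The sparse elliptic law on anisotropic regular graphs: an exact solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the resolvent equations of a non-Hermitian regular random graph whose $k$ families of edges carry $2k$ arbitrary complex weights. Inside the spectrum, the logarithmic potential is the maximum of an explicit concave function, and this yields a formula for the density. The support is a topological disc or an annulus. A hole opens when one squared weight exceeds the sum of all the others, and the hole is always an exact ellipse. Equal weights give the law that Neri and Metz derived heuristically. We prove these results for the Brown measure of the limiting tree, and transfer them to the random matrices perturbed by noise of size $N^{-\alpha}$, for any $\alpha>0$.

### Introduction

Large random matrices model the linear dynamics of neural, ecological and transport networks. The few ensembles with an exactly known spectrum serve as reference points for all the others. Two such spectra are the Kesten–McKay law for undirected regular graphs [1] and Girko's elliptic law for dense matrices [2].

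Neri and Metz [3] joined these two laws. They solved the cavity equations of Rogers and Pérez Castillo [4] on a regular graph in which every edge carries the same pair of weights, and found a rational density on an ellipse (see [5] for a review). Their derivation is heuristic, and it relies on all edges being equivalent.

Rigorous formulas concern the Brown measure [6] of the operator on the infinite tree. Haagerup and Larsen [7] computed it for a class of operators that includes the fully directed tree. Biane and Lehner [8] treated the sum of a Haar unitary and a free element. The Hermitian tree with unequal weights is classical [9], and Lehner [10] gave a method for locating the boundary of the spectrum of a free sum. For finite matrices, He and Huang [11] recently proved convergence of the eigenvalue distribution of fully directed regular graphs with equal weights. We know of no proof of the Neri–Metz formula between its directed and Hermitian endpoints, and of no expression for the density when the weights are general.

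In this work we obtain the density for every choice of weights, with a complete proof. The main step is to identify the cavity equations with the stationarity conditions of a concave function. This makes their solution unique, shows that the density is positive, and determines the topology of the support. As an application we find the rates that give the fastest biased diffusion on the tree.

### The resolvent equations

Let $k\ge2$ and let $P_1,\dots,P_k$ be independent uniform $N\times N$ permutation matrices. We study

$$A_N=\sum_{i=1}^k\big(a_iP_i+b_iP_i^{T}\big),\qquad a_i,b_i\in\mathbb C .\tag{1}$$

We label the weights so that $|a_i|\ge|b_i|$, $a_i\neq0$ and $|a_1|=\max_i|a_i|$. The choice $a_i=A_+$, $b_i=A_-$ is the permutation model of the graph in [3].

The local limit of $A_N$ is $A=\sum_i(a_iu_i+b_iu_i^*)$, where the $u_i$ are the shifts by the generators on the Cayley tree of the free group of rank $k$. We exclude the classical case in which $A$ is a complex multiple of a self-adjoint operator. Writing $\operatorname{tr}$ for the diagonal matrix element at the root, we set

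$$L_\eta(\lambda)=\tfrac12\operatorname{tr}\log\big[(\lambda-A)^*(\lambda-A)+\eta^2\big],\qquad L=\lim_{\eta\downarrow0}L_\eta,\qquad \mu=\frac{\nabla^2L}{2\pi}.\tag{2}$$

The measure $\mu$ is the Brown measure of $A$. It is the spectrum that the cavity method computes, with $N\to\infty$ taken before $\eta\to0$.

We identify $\mathbb C$ with $\mathbb R^2$, with scalar product $\langle v,w\rangle=\operatorname{Re}\bar vw$. The weights enter through

$$\tau_i=a_ib_i,\qquad \sigma_i=|a_i|^2+|b_i|^2,\qquad \delta_i=|a_i|^2-|b_i|^2,\qquad C_iw=\sigma_iw+2\tau_i\bar w .\tag{3}$$

Each $C_i$ is a real symmetric $2\times2$ matrix, and $\langle w,C_iw\rangle=|\bar a_iw+b_i\bar w|^2$. A common null vector $w$ would give $\bar wA+wA^*=0$, so $\sum_iC_i$ is positive definite. For $R>0$ we also define

$$S_i(R)=\sqrt{R^2+4|\tau_i|^2},\qquad \kappa_i(R)=\frac{S_i(R)-\sigma_i}{R}.\tag{4}$$

The function $\kappa_i$ increases strictly to $1$, and it is positive exactly for $R>\delta_i$. We abbreviate $S_i=S_i(R_i)$ and $\kappa_i=\kappa_i(R_i)$.

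**Proposition 1.** *For $\eta>0$ and $\lambda\in\mathbb C$ there are $p>0$, $w\in\mathbb C$ and $R_i>\delta_i$ such that, with $\Delta=p^2+|w|^2$, we have $\nabla L_\eta=w/\Delta$ and*

$$\theta\equiv\sum_i\kappa_i-(k-1)=\eta/p,\tag{5}$$

$$\lambda=\theta w+\sum_iC_iw/R_i,\tag{6}$$

$$R_i=\Delta\kappa_i+\langle w,C_iw\rangle/R_i .\tag{7}$$

The proof is in Supplemental material 1.

### The exact expression for the spectrum

The solution involves a curve, an ellipse and a function of $k$ variables.

*The curve.* For $w\ne0$, using the principal square root, put

$$r_i(w)=w\sqrt{1+4\tau_i/w^2},\qquad R_i(w)=\langle w,r_i(w)\rangle,\qquad \psi(w)=\sum_ir_i(w)-(k-1)w .\tag{8}$$

Let $\mathcal W$ be the set where all $R_i(w)>0$ and $\sum_i\kappa_i(R_i(w))>k-1$. Let $\Gamma=\psi(\partial\mathcal W)$.

*The ellipse.* With $\Sigma=\sum_{i\ge2}\sigma_i$, put

$$\mathcal H=\big\{\lambda:\ \langle\lambda,C_1^{-1}\lambda\rangle\le1-\Sigma/\delta_1\big\}\quad\text{if }\delta_1\ge\Sigma,\qquad \mathcal H=\emptyset\quad\text{otherwise}.\tag{9}$$

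*The function.* For $\nu\in(0,\infty)^k$, let $\Delta$ be the unique root of $\sum_i\kappa_i(\Delta\nu_i)=k-1$. Set $R_i=\Delta\nu_i$, $M=\sum_iC_i/\nu_i$, $g=M^{-1}\lambda$ and

$$\Phi(\lambda,\nu)=\langle\lambda,M^{-1}\lambda\rangle+\sum_i\Big[\log\frac{R_i+S_i}{2}-\nu_i\Big]+(k-1)(1-\log\Delta).\tag{10}$$

**Theorem 1.**

*(a) $\Gamma$ is a real-analytic Jordan curve, and its interior $\Omega$ contains $\mathcal H$. The spectrum of $A$ and the support of $\mu$ both equal $\overline\Omega\setminus\operatorname{int}\mathcal H$.*

*(b) $\Phi$ is concave in $\nu$. The potential $L$ is $C^1$ on $\mathbb C$, and*

$$L(\lambda)=\tfrac12\sup_\nu\Phi(\lambda,\nu),\qquad\lambda\in\overline\Omega,\tag{11}$$

$$L(\psi(w))=\sum_i\log\Big|\frac{w+r_i(w)}2\Big|-(k-1)\log|w|,\qquad w\in\overline{\mathcal W}.\tag{12}$$

*For $\lambda\in\overline\Omega\setminus\mathcal H$, the supremum is attained at the unique positive solution of*

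$$\nu_i=\kappa_i+\langle g,C_ig\rangle/\nu_i,\qquad i=1,\dots,k.\tag{13}$$

*(c) $\mu$ is absolutely continuous. On $\Omega\setminus\mathcal H$ its density is real-analytic and equals*

$$\rho(\lambda)=\frac1{2\pi}\operatorname{Tr}\Big[\big(M-2Z\,\Xi^{-1}Z^T\big)^{-1}\Big]\ \ge\ \frac1{2\pi}\operatorname{Tr}M^{-1}>0,\tag{14}$$

*evaluated at the solution of (13). Here $Z$ is the $2\times k$ matrix with columns $C_ig/\nu_i$, and*

$$\Xi=\operatorname{diag}\Big(2\nu_i-\frac{R_i}{S_i}\Big)+\frac{\epsilon\epsilon^T}{\sum_i\epsilon_i},\qquad\epsilon_i=\frac{R_i}{S_i}-\kappa_i .$$

Theorem 1 is our main result, and it is proved in Supplemental material 2. Combined with known estimates for random permutations, it has the following consequence at finite $N$ (Supplemental material 3).

**Theorem 2.**

*(a) For every $\varepsilon>0$, with probability tending to one, all eigenvalues of $A_N$ on the vectors of zero sum lie within $\varepsilon$ of $\overline\Omega\setminus\operatorname{int}\mathcal H$.*

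*(b) Let $G_N$ be independent of $A_N$, with independent centred complex Gaussian entries of variance $1/N$. For every $\alpha>0$, the eigenvalue distribution of $A_N+N^{-\alpha}G_N$ converges weakly in probability to $\mu$.*

We do not prove (b) without the perturbation. We now discuss four special cases of Theorem 1.

*1. Equal weights.* Let $a_i=p_+>b_i=p_-\ge0$ and $\lambda=x+iy$. Put $\tilde x=x/[k(p_++p_-)]$ and $\tilde y=y/[k(p_+-p_-)]$. By uniqueness, all $\nu_i$ take a common value $\nu$ at the maximum. On this diagonal,
$$\Phi=(k-1)\log\nu-k\nu(1-\tilde x^2-\tilde y^2)+\text{const}.$$
Hence $L=\text{const}-\frac{k-1}2\log(1-\tilde x^2-\tilde y^2)$, and

$$\rho=\frac{k-1}{\pi k^2(p_+^2-p_-^2)^2}\;\frac{p_+^2+p_-^2-2p_+p_-(\tilde x^2-\tilde y^2)}{(1-\tilde x^2-\tilde y^2)^2}.\tag{15}$$

The curve $\Gamma$ is the ellipse with semi-axes $[H\pm(2k-1)p_+p_-]/\sqrt H$, where $H$ is the larger root of
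$$H^2-k(p_+^2+p_-^2)H+(2k-1)p_+^2p_-^2=0.$$
By this quadratic equation, the constants $C,S_\pm,Q_\pm,W$ of [3] satisfy
$$CS_\pm^2=-k^2(p_+\pm p_-)^2,\qquad W=kH(p_+^2+p_-^2),\qquad (k-1)CQ_+Q_-=k^3H(p_+^2-p_-^2)^2 .$$
Substituting these identities into the Neri–Metz formula gives (15), which proves their formula for $\mu$.

*2. Fully directed graphs.* If all $b_i=0$, then $\Gamma$ is the circle of radius $(\sum_i|a_i|^2)^{1/2}$. The hole, when present, is the disc of radius $(|a_1|^2-\Sigma)^{1/2}$. This is the rotation-invariant case covered by [7].

*3. One dominant weight.* The support is an annulus exactly when $|a_1|^2$ exceeds the sum of the other $2k-1$ squared moduli. The first family of edges alone has the elliptic spectrum $\{a_1e^{i\varphi}+b_1e^{-i\varphi}\}$. The inner boundary is this ellipse scaled by $\sqrt{1-\Sigma/\delta_1}$, whatever the phases and asymmetries of the other families.

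*4. Different phases.* The outer boundary need not be convex. Take $k=2$, $a_1=b_1=1$ and $a_2=b_2=i$. At $w=4(\pm1\pm i)/\sqrt{15}$ we have $\kappa_1=\kappa_2=1/2$, so the four points $6(\pm1\pm i)/\sqrt{15}$ lie on $\Gamma$. At $w=2.1$ we have $\kappa_1+\kappa_2=21/29+\sqrt{0.41}/2.1>1$. The point $\psi(2.1)=0.8+\sqrt{0.41}<6/\sqrt{15}$ is therefore outside the support, but inside its convex hull.

### Biased diffusion with unequal rates

Let $a_i,b_i\ge0$ be hopping rates with total $m=\sum_i(a_i+b_i)$, so that the generator is $A-m$. Let $w_*$ be the positive point of $\partial\mathcal W$, and let $\lambda_*=\psi(w_*)$.

The spectral radius of an operator with nonnegative entries belongs to its spectrum. Since $\lambda_*\in\Gamma$ and $(\lambda_*,\infty)\subset\psi(\mathcal W)$, this radius is $\lambda_*$. The spectral gap on the tree is thus $m-\lambda_*$. By Theorem 2(a), the gap of the finite graph is at least $m-\lambda_*-o(1)$ in probability.

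At $\lambda_*$ we have $g=1/w_*$. The relation $\lambda=Mg$ and the sum of (13) then give
$$\sum_i\frac{(a_i+b_i)^2}{\nu_i}=\lambda_*w_*,\qquad\sum_i\nu_i=k-1+\frac{\lambda_*}{w_*}.$$
Also $w_*\le\lambda_*$ by (8). The Cauchy–Schwarz inequality yields $m^2\le(k-1)\lambda_*w_*+\lambda_*^2\le k\lambda_*^2$, that is,

$$m-\lambda_*\le m\,(1-k^{-1/2}).\tag{16}$$

Equality requires $w_*=\lambda_*$, so all $b_i=0$. Then $\nu_i=1$, and equality holds exactly when the $a_i$ are equal. At fixed total rate, the fully directed walk with equal rates is therefore the unique fastest one.

### Conclusions

We have extended the Neri–Metz law from one pair of weights to $k$ arbitrary complex pairs, and replaced the stability argument by a proof. The general law is determined by a concave maximization in $k$ variables. It displays two features absent for equal weights: non-convex supports, and a transition at which an elliptical hole opens. It would be interesting to know whether a similar variational principle holds on graphs with several types of vertices.

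---

## Supplemental material 1: Reduction of the resolvent equations

### Hermitization

Let $s_1,\dots,s_k$ be the generators of the free group and $o$ its identity. A letter $e$ is one of the $s_i^{\pm1}$, and $\bar e$ is its inverse. Put $a_{s_i}=a_i$ and $a_{\bar s_i}=b_i$, so that $A(v,ve)=a_e$. With $Y=\lambda-A$, consider

$$\mathcal K=\begin{pmatrix}\eta&-Y^*\\Y&\eta\end{pmatrix},\qquad 
\mathcal K^{-1}=\begin{pmatrix}\eta(\eta^2+Y^*Y)^{-1}&Y^*(\eta^2+YY^*)^{-1}\\-Y(\eta^2+Y^*Y)^{-1}&\eta(\eta^2+YY^*)^{-1}\end{pmatrix}.$$

The same formula holds when $Y$ is restricted to the branch $\mathcal T_e$ of reduced words beginning with $e$. Let $K^{-1}$ be the $2\times2$ block of $\mathcal K^{-1}$ at $o$. Let $K_e^{-1}$ be the corresponding block for $\mathcal T_e$ at its root $e$. These matrices have the form

$$K=\begin{pmatrix}p&-\bar w\\w&q\end{pmatrix},\qquad K_e=\begin{pmatrix}p_e&-\bar w_e\\w_e&q_e\end{pmatrix},$$

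with positive diagonal entries.

Replacing $Y$ by $Y^T$ exchanges the two diagonal entries and leaves the others unchanged. The automorphism $s_i\mapsto\bar s_i$ carries $Y$ to $Y^T$ and $\mathcal T_e$ to $\mathcal T_{\bar e}$. Hence
$$q=p,\qquad p_{\bar e}=q_e,\qquad w_{\bar e}=w_e.$$
Differentiating (2) gives $\nabla L_\eta=\operatorname{tr}Y(\eta^2+Y^*Y)^{-1}=w/\Delta$.

### The Schur-complement recursion

Removing a vertex splits a tree into its branches. The Schur-complement formula therefore gives the cavity equations [4] exactly:

$$K=\begin{pmatrix}\eta&-\bar\lambda\\\lambda&\eta\end{pmatrix}+\sum_eF_e,\qquad K=K_e+F_{\bar e}.$$

Here $F_e=B_eK_e^{-1}B_e^*$, where $B_e$ is the block $\mathcal K(o,e)$. With $D_e=1/\det K_e$ and $\tau_e=a_ea_{\bar e}$,

$$B_e=\begin{pmatrix}0&\bar a_{\bar e}\\-a_e&0\end{pmatrix},\qquad F_e=D_e\begin{pmatrix}|a_{\bar e}|^2p_e&\bar\tau_ew_e\\-\tau_e\bar w_e&|a_e|^2q_e\end{pmatrix}.$$

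Writing $i$ for the index $s_i$, we read off

$$p=p_i+D_i|a_i|^2q_i=q_i+D_i|b_i|^2p_i=\eta+\sum_jD_j\big(|a_j|^2q_j+|b_j|^2p_j\big),\tag{S1}$$

$$w=w_i-D_i\tau_i\bar w_i,\qquad \lambda=w+2\sum_iD_i\tau_i\bar w_i,\qquad D_i^{-1}=p_iq_i+|w_i|^2.\tag{S2}$$

### Elimination of the cavity fields

The last two expressions in (S1) show that $q_i>D_i|a_i|^2q_i$. Thus $D_i|a_i|^2<1$, and $t_i=D_i|\tau_i|<1$. Define $R_i=(1-t_i^2)/D_i$. Then $R_i>\delta_i$ and

$$S_i=\frac{1+t_i^2}{D_i},\qquad \frac1{D_i}=\frac{R_i+S_i}2,\qquad\kappa_i=\frac{(1-D_i|a_i|^2)(1-D_i|b_i|^2)}{1-t_i^2}.\tag{S3}$$

For given $D_i$, the equations for $p_i,q_i,w_i$ are linear. Their solution is

$$p_i=p\,\frac{1-D_i|a_i|^2}{1-t_i^2},\qquad q_i=p\,\frac{1-D_i|b_i|^2}{1-t_i^2},\qquad w_i=\frac{w+D_i\tau_i\bar w}{1-t_i^2}.$$

It follows that

$$D_i(|a_i|^2q_i+|b_i|^2p_i)=(1-\kappa_i)p,\qquad 2D_i\tau_i\bar w_i=\frac{C_iw}{R_i}-(1-\kappa_i)w,$$

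$$(1-t_i^2)\,p_iq_i=\kappa_ip^2,\qquad(1-t_i^2)|w_i|^2=\kappa_i|w|^2+\frac{\langle w,C_iw\rangle}{R_i}.$$

The first identity turns (S1) into (5). The second turns the middle equation of (S2) into (6). The last two turn the final equation of (S2) into (7). This proves Proposition 1. ∎

---

## Supplemental material 2: Solution of the resolvent equations

### The variational problem

Write $\chi_i=1-\kappa_i$. Differentiating (4) gives

$$\epsilon_i=R_i\,\kappa_i'(R_i)=\frac{\sigma_iS_i-4|\tau_i|^2}{R_iS_i},\qquad 0<\epsilon_i\le\chi_i,\tag{S4}$$

where the upper bound is $R_i\le S_i$. The quantity $\chi_iR_i=\sigma_i+R_i-S_i$ is nondecreasing in $R_i$. It equals $\delta_i$ at $R_i=\delta_i$ and tends to $\sigma_i$ at infinity, so

$$\delta_i\le\chi_iR_i\le\sigma_i\qquad\text{for }R_i>\delta_i .\tag{S5}$$

All inequalities in (S4) and (S5) are strict when $b_i\ne0$. In the definition of $\Phi$ we have $\sum_i\chi_i=1$, and hence $\kappa_i=\sum_{j\ne i}\chi_j>0$. By (S4), $\Delta$ and $\Phi$ are real-analytic.

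We differentiate along the line $\nu_i(1+s\xi_i)$ at $s=0$. The equation defining $\Delta$ gives $(\log\Delta)'=-\hat\xi$, where $\hat\xi=\sum_i\epsilon_i\xi_i/\sum_i\epsilon_i$. Consequently
$$\kappa_i'=\epsilon_i(\xi_i-\hat\xi),\qquad[\log(R_i+S_i)]'=(\kappa_i+\epsilon_i)(\xi_i-\hat\xi).$$
Substitution in (10) yields

$$\frac{\partial\Phi}{\partial\nu_i}=\frac{\langle g,C_ig\rangle}{\nu_i^2}+\frac{\kappa_i}{\nu_i}-1 .\tag{S6}$$

The stationary points of $\Phi(\lambda,\cdot)$ are thus the solutions of (13). Under the substitution

$$\nu_i=R_i/\Delta,\qquad g=w/\Delta,\tag{S7}$$

every solution of (6) and (7) with $\theta=0$ and $\Delta,R_i>0$ becomes a stationary point. Summing (13) gives $\sum_i\nu_i=k-1+\langle\lambda,g\rangle$, so the stationary value is

$$\Phi=\sum_i\log\frac{R_i+S_i}2-(k-1)\log\Delta .\tag{S8}$$

**Lemma 1.** *$\Phi(\lambda,\cdot)$ is concave. If $\lambda\notin\mathcal H$, its Hessian is negative definite everywhere, so it has at most one stationary point.*

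*Proof.* Along the same line, $g'=h\equiv M^{-1}Z\xi$. Differentiating (S6) gives

$$-\Phi''=2\sum_i\frac{\langle h-\xi_ig,\,C_i(h-\xi_ig)\rangle}{\nu_i}+\sum_i\kappa_i\xi_i^2-\sum_i\epsilon_i(\xi_i-\hat\xi)^2 .\tag{S9}$$

The first sum is nonnegative. For the other two, (S4) and $\sum_i\chi_i=1$ give

$$\sum_i\epsilon_i(\xi_i-\hat\xi)^2\le\min_c\sum_i\chi_i(\xi_i-c)^2=\sum_{i<j}\chi_i\chi_j(\xi_i-\xi_j)^2\le\sum_{i<j}(\chi_j\xi_i^2+\chi_i\xi_j^2)=\sum_i\kappa_i\xi_i^2 .\tag{S10}$$

The second inequality follows from $\chi_i+\chi_j\le1$ and the identity
$$\chi_i\chi_j(\xi_i-\xi_j)^2=(\chi_i+\chi_j)(\chi_j\xi_i^2+\chi_i\xi_j^2)-(\chi_j\xi_i+\chi_i\xi_j)^2 .$$
It is a dual form of the inequality behind Vontobel's concavity theorem for the Bethe permanent [12]. This proves concavity.

Suppose that $\Phi''=0$ for some $\xi\ne0$. The $\xi_i$ cannot all be equal, since the left side of (S10) would then vanish. If $k\ge3$, then $\chi_i+\chi_j<1$, and the second inequality in (S10) is strict.

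If $k=2$, the left side of (S10) is $(\xi_1-\xi_2)^2/(\epsilon_1^{-1}+\epsilon_2^{-1})$. The first inequality is then strict unless $b_1=b_2=0$. In that remaining case both $C_i$ are definite, so (S9) forces $h=\xi_1g=\xi_2g$. Hence $g=0$ and $\lambda=0$. This point lies in $\mathcal H$, because $\delta_1=|a_1|^2\ge|a_2|^2=\Sigma$. ∎

**Lemma 2.** *If $\lambda\ne0$ and $\Phi(\lambda,\cdot)$ has a stationary point, then $\lambda\notin\mathcal H$.*

*Proof.* Assume that $\mathcal H\neq\emptyset$, so that $\delta_1>0$ and $C_1$ is definite. Since $\langle\lambda,g\rangle\ge\langle g,C_1g\rangle/\nu_1$, Eq. (13) gives
$$\langle\lambda,C_1^{-1}\lambda\rangle\ge\frac{2\langle\lambda,g\rangle}{\nu_1}-\frac{\langle g,C_1g\rangle}{\nu_1^2}\ge\frac{\langle g,C_1g\rangle}{\nu_1^2}=1-\frac{\kappa_1}{\nu_1}.$$
For $i\ge2$ we have $\nu_i\ge\kappa_i\ge\chi_1$. Using $\nu_1R_i=\nu_iR_1$ and (S5),
$$\frac{\kappa_1}{\nu_1}=\sum_{i\ge2}\frac{\chi_iR_i}{\nu_iR_1}\le\frac{\sum_{i\ge2}\chi_iR_i}{\chi_1R_1}\le\frac\Sigma{\delta_1}.$$
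If some $b_i\ne0$, the last inequality is strict. If all $b_i=0$, then $g\ne0$ implies $\nu_i>\kappa_i$, and the preceding inequality is strict. ∎

We write $\Psi(\lambda)=\sup_\nu\Phi(\lambda,\nu)$, which is a convex function of $\lambda$. Suppose that $\lambda\notin\mathcal H$ admits a stationary point. By Lemma 1 and the implicit function theorem, $\Psi$ is then real-analytic near $\lambda$, and $\nabla\Psi=2g$.

### The trivial solutions: $\rho(\lambda)=0$

**Lemma 3.** *$\Gamma$ is a real-analytic Jordan curve whose interior contains $\mathcal H$. The map $\psi$ sends $\mathcal W$ conformally onto the exterior of $\Gamma$. For $w\in\mathcal W$, the operator $\psi(w)-A$ is invertible and $\operatorname{tr}(\psi(w)-A)^{-1}=1/w$.*

*Proof.* **The set $\mathcal W$.** For $w=|w|e^{i\varphi}$,
$$R_i(w)=|w|\operatorname{Re}\sqrt{|w|^2+4\tau_ie^{-2i\varphi}} .$$
Along each ray this is nondecreasing from $0$ to $\infty$, and its derivative is positive wherever $R_i(w)>0$. Each ray therefore meets the level $\sum_i\kappa_i=k-1$ exactly once, and transversally. So $\partial\mathcal W$ is an analytic star-shaped curve and $\mathcal W$ is its exterior. On $\overline{\mathcal W}$ all $\kappa_i$ are positive, and the $r_i$ are holomorphic in a neighbourhood of this set.

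For $w\in\overline{\mathcal W}$ put $c_i=2/(w+r_i)$ and $D_i=|c_i|^2$. Then

$$w=c_i^{-1}-\tau_ic_i,\qquad\psi(w)=w+2\sum_i\tau_ic_i,\qquad R_i(w)=D_i^{-1}-D_i|\tau_i|^2 .\tag{S11}$$

These are the equations (S2) with $w_i=1/c_i$ and $p_i=q_i=0$. The elimination in Supplemental material 1 shows that (6) and (7) hold with $\lambda=\psi(w)$ and $\Delta=|w|^2$. In particular $\langle\psi(w),w\rangle>0$, so $\psi(w)\ne0$.

**Invertibility.** We follow Lehner's method [10]. Let $w\in\mathcal W$, so that $\theta>0$. Write $c_e=c_i$ and $D_e=D_i$ for $e=s_i^{\pm1}$. For a reduced word $v=e_1\cdots e_n$, let $u_v$ be the shift by $v$ and put
$$f(v)=w^{-1}\prod_{j}a_{e_j}c_{e_j}.$$
By (S11), the quantity $\psi(w)f(v)-\sum_ea_ef(v\bar e)$ equals $1$ at $v=o$ and vanishes elsewhere. Thus $\sum_vf(v)u_v$ is a formal left inverse of $\psi(w)-A$.

To prove convergence, set
$$y_e=\frac{1-D_e|a_{\bar e}|^2}{1-D_e^2|\tau_e|^2}\in(0,1].$$
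These numbers satisfy $D_e|a_e|^2y_e=1-y_{\bar e}$ and $\sum_e(1-y_e)=\sum_i\chi_i=1-\theta$. Therefore
$$\sum_{e'\ne\bar e}D_{e'}|a_{e'}|^2y_{e'}=y_e-\theta\le(1-\theta)y_e .$$
By induction, $\sum_{|v|=n}|f(v)|^2=O((1-\theta)^n)$. Haagerup's inequality [13] states that
$$\Big\|\sum_{|v|=n}f(v)u_v\Big\|\le(n+1)\Big(\sum_{|v|=n}|f(v)|^2\Big)^{1/2}.$$
The series therefore converges in norm. In a finite von Neumann algebra a left inverse is an inverse, and its trace here is $f(o)=1/w$. In particular $\psi$ is injective on $\mathcal W$.

**The curve $\Gamma$.** For $w\in\partial\mathcal W$ we have $\theta=0$. By (S7), $\Phi(\psi(w),\cdot)$ has a stationary point with $g=1/\bar w$. Lemma 2 gives $\psi(w)\notin\mathcal H$. Hence $\Psi$ is analytic near $\Gamma$, and
$$\nabla\Psi(\psi(w))=2/\bar w\qquad\text{on }\partial\mathcal W.$$
This identity shows that $\psi$ is injective on $\partial\mathcal W$, with nonzero derivative along it. So $\Gamma$ is an analytic Jordan curve.

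The conformal map $\psi$ is continuous on $\overline{\mathcal W}$, and $\psi(w)\sim w$ at infinity. Its image is therefore an unbounded domain with boundary $\Gamma$, namely the exterior of $\Gamma$. Since $\psi$ does not vanish on $\overline{\mathcal W}$, we have $0\in\Omega$. If $\mathcal H$ is nonempty, it is connected, contains $0$ and misses $\Gamma$. Hence $\mathcal H\subset\Omega$. ∎

**Lemma 4.** *If $\lambda\in\operatorname{int}\mathcal H$, then $\lambda-A$ is invertible.*

*Proof.* Write $\lambda=a_1\omega+b_1\bar\omega$. Then $|\omega|^2=\langle\lambda,C_1^{-1}\lambda\rangle<1-\Sigma/\delta_1$.

Let $z_1,z_2$ be the roots of $a_1z^2-\lambda z+b_1$. They lie in the open unit disc when $\omega=0$, and neither can reach the unit circle while $|\omega|<1$. Hence
$$T=(a_1u_1+b_1u_1^*-\lambda)^{-1}=a_1^{-1}u_1^*(1-z_1u_1^*)^{-1}(1-z_2u_1^*)^{-1}$$
is a series in positive powers of $u_1^*$, and $\operatorname{tr}T=0$. Summing the squared moduli of its coefficients gives
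$$\operatorname{tr}T^*T=\frac{|a_1|^{-2}(1-|z_1z_2|^2)}{(1-|z_1|^2)(1-|z_2|^2)|1-z_1\bar z_2|^2}=\frac{\delta_1}{\delta_1^2-|\bar a_1\lambda-b_1\bar\lambda|^2}=\frac1{\delta_1(1-|\omega|^2)}<\frac1\Sigma .$$

The operator $A'=\sum_{i\ge2}(a_iu_i+b_iu_i^*)$ is $*$-free from $T$. It satisfies $\operatorname{tr}A'=0$ and $\operatorname{tr}A'^*A'=\Sigma$. The spectral radius of a product of two centred $*$-free elements is the product of their $2$-norms [7, Prop. 4.1]. So $TA'$ has spectral radius below one, and $A-\lambda=T^{-1}(1+TA')$ is invertible. ∎

### The non-trivial solution: the limit $\eta\to0$

**Lemma 5.** *Let $\lambda_n\to\lambda$ and $\eta_n\downarrow0$, and take the quantities of Proposition 1. Along a subsequence, one of the following holds.*

1. *$\Delta$ has a finite positive limit, and $\lambda\notin\overline\Omega$.*
2. *$\Delta$ has a finite positive limit, and $w/\Delta$ converges to the value of $g$ at a stationary point of $\Phi(\lambda,\cdot)$.*
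3. *$\Delta\to\infty$, $w/\Delta\to0$ and $\lambda\in\mathcal H$.*

*Proof.* By (5), $\sum_i\chi_i=1-\theta<1$.

**Suppose that $\Delta$ is bounded.** Equation (7) gives $R_i^2\le\Delta(R_i+\|C_i\|)$. The $R_i$ are therefore bounded, so the $\chi_i$ stay away from zero. Since $\kappa_i>\chi_j$ for $j\ne i$, the $\kappa_i$ and the $R_i$ also stay away from zero. The same inequality then bounds $\Delta$ from below. We may thus assume that all quantities converge, and the limits satisfy (6), (7), (S2) and $\theta p=0$.

If $\theta=0$, then (S7) gives case 2.

If $\theta>0$, then $p=p_i=q_i=0$. By (S2), the numbers $c_i=1/w_i$ satisfy $w=c_i^{-1}-\tau_ic_i$ and $\lambda=w+2\sum_i\tau_ic_i$. The number $c_i^{-1}+\tau_ic_i$ is a square root of $w^2+4\tau_i$, and its scalar product with $w$ is $R_i>0$. It therefore equals $r_i(w)$. Hence $w\in\mathcal W$ and $\lambda=\psi(w)$, which is case 1.

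**Suppose that $\Delta\to\infty$.** Then $|w|/\Delta\le\Delta^{-1/2}\to0$. The scalar product of (6) with $w$ gives $\theta|w|\le|\lambda_n|$. Together with $\theta p=\eta_n$, this implies $\theta\to0$.

Along a subsequence there is an index $j$ such that $\kappa_i\ge1/2$ for all $i\ne j$. For these $i$, Eq. (7) gives first $R_i\to\infty$ and then $R_i/\Delta\to1$. Hence $\Delta\chi_i\to\sigma_i$. Since $\kappa_j=\theta+\sum_{i\ne j}\chi_i$, we obtain
$$\kappa_j\to0,\qquad R_j\to\delta_j,\qquad\liminf\Delta\kappa_j\ge\sum_{i\ne j}\sigma_i .$$

Equation (7) now gives $\delta_j\ge\sum_{i\ne j}\sigma_i$. This forces $j=1$, unless $k=2$, $b_1=b_2=0$ and $|a_1|=|a_2|$, in which case we may exchange the labels. Thus $C_1$ is definite, and $w$ is bounded by (7). Passing to a limit in (6) and (7), we find
$$\lambda=C_1w/\delta_1,\qquad\delta_1\ge\Sigma+\delta_1\langle\lambda,C_1^{-1}\lambda\rangle .$$
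So $\lambda\in\mathcal H$, which is case 3. ∎

### Derivation of the density and the support

We now prove Theorem 1.

**Regularity.** The limit of $\nabla L_{\eta_n}(\lambda_n)$ exists and depends only on $\lambda$:

- If $\lambda=\psi(w)$ with $w\in\mathcal W$, the limit is $1/\bar w$, by the invertibility in Lemma 3.
- If $\lambda\in\overline\Omega\setminus\mathcal H$, only case 2 of Lemma 5 is possible. A stationary point therefore exists, and by Lemma 1 it is the unique maximizer. The limit is the corresponding $g$.
- If $\lambda\in\mathcal H$, the limit is $0$. Indeed, by Lemma 2, case 2 can occur only at $\lambda=0$, where $g=0$.

Thus $\nabla L_\eta$ converges locally uniformly to a continuous field. As $L$ is finite off the spectrum, $L$ is $C^1$ on $\mathbb C$ and has this field as its gradient.

**The potential.** The right side of (12) is locally the real part of a holomorphic function of $w$, whose derivative is
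$$\sum_i\frac1{r_i}-\frac{k-1}w=\frac{\psi'(w)}w .$$
Its gradient in $\lambda$ is therefore $1/\bar w$. Both sides of (12) are $\log|\lambda|+o(1)$ at infinity, so (12) holds.

On the connected set $\Omega\setminus\mathcal H$ we have $\nabla\Psi=2g=2\nabla L$. On $\Gamma$ we have $\Psi=2L$, by (S3), (S8) and (12). This proves (11) on $\overline\Omega\setminus\mathcal H$.

By convexity, $\Psi$ is then finite and continuous on all of $\Omega$. Its gradient $2\nabla L$ tends to zero as $\lambda$ approaches $\partial\mathcal H$ from outside. Every point of $\partial\mathcal H$ therefore minimizes $\Psi$, and $\Psi$ is constant on $\mathcal H$. The function $L$ is also constant on $\mathcal H$, so (11) holds there by continuity.

**The density.** At a stationary point, (13) turns (S9) into $-\Phi''=\xi^TQ\xi$, where
$$Q=\Xi-2Z^TM^{-1}Z.$$
On $\Omega\setminus\mathcal H$, Lemma 1 shows that $Q$ is positive definite, and hence so is $\Xi$. The remaining second derivatives of $\Phi$ are $2M^{-1}$ in $(\lambda,\lambda)$ and $2M^{-1}Z$ in $(\lambda,\xi)$. Maximizing over $\xi$ gives
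$$\operatorname{Hess}L=M^{-1}+2M^{-1}ZQ^{-1}Z^TM^{-1}=\big(M-2Z\,\Xi^{-1}Z^T\big)^{-1},$$
where the second equality is the Woodbury identity. Taking the trace proves (14), including the lower bound.

The measure $\mu$ gives no mass to $\Gamma$ or $\partial\mathcal H$. Indeed, the mass of a thin neighbourhood of either set is the flux of $\nabla L/2\pi$ through its boundary. This flux tends to zero with the width, because $\nabla L$ is continuous.

**The support.** The support of $\mu$ contains $\overline\Omega\setminus\operatorname{int}\mathcal H$ by (14). The support of a Brown measure lies in the spectrum [6], and the spectrum lies in $\overline\Omega\setminus\operatorname{int}\mathcal H$ by Lemmas 3 and 4. The three sets coincide, and $\mu$ is absolutely continuous. ∎

---

## Supplemental material 3: From the tree to finite matrices

We prove Theorem 2. Throughout, $Y_N=\lambda-A_N$ and $J=|\lambda|+\sum_i(|a_i|+|b_i|)$.

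### Absence of outliers

Bordenave and Collins [14] proved the following. For any polynomial in the $P_i$ and $P_i^T$, the norm of its restriction to the vectors of zero sum converges in probability to the norm of the same polynomial in the $u_i$ and $u_i^*$.

We apply this to $J^2-Y_N^*Y_N$. For $\lambda$ outside the spectrum of $A$, the least singular value of the restriction of $Y_N$ converges to $\|(\lambda-A)^{-1}\|^{-1}>0$. This singular value is $1$-Lipschitz in $\lambda$, and the eigenvalues of $A_N$ lie in a fixed disc. A finite net in $\lambda$ and Theorem 1(a) give part (a). ∎

### Convergence of the eigenvalue distribution

We follow the regularization scheme of [15]. Fix $\lambda$, and let $\mathcal B_N$ be the Hermitian block matrix with off-diagonal blocks $Y_N$ and $Y_N^*$. Let $\mathcal B$ be its counterpart on the tree.

Chen, Garza-Vargas, Tropp and van Handel [16] proved a comparison inequality for self-adjoint matrix polynomials in random permutations. For a real polynomial $h$ of degree $n\ge1$, with normalized traces, it gives
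$$\big|\mathbb E\operatorname{tr}h(\mathcal B_N)-\operatorname{tr}h(\mathcal B)\big|\le\frac{c\,n^4}N\max_{[-J,J]}|h| ,$$
where $c$ does not depend on $h$ or $N$.

For $0<\eta\le1$, the function $h_\eta(s)=\eta^2/(\eta^2+s^2)$ is uniformly bounded in the strip $|\operatorname{Im}s|\le\eta/2$. Its Chebyshev coefficients on $[-J,J]$ are therefore $O(e^{-c'\eta n})$, and the comparison error for $h_\eta$ is $O(\eta^{-5}/N)$. On the tree,
$$\operatorname{tr}h_\eta(\mathcal B)=\eta p/\Delta\le\eta\Delta^{-1/2}=O(\eta),$$
because $\Delta$ is bounded below by Lemma 5. If $\mathcal F_N(\eta)$ is the fraction of singular values of $Y_N$ below $\eta$, it follows that
$$\mathbb E\,\mathcal F_N(\eta)=O(\eta)\qquad\text{for }\eta\ge N^{-1/6}.$$

Now let $Y_N'=Y_N-N^{-\alpha}G_N$ and $\beta=\min(\alpha,1/6)$. With probability tending to one, both of the following hold.

- We have $\|G_N\|\le3$. For $s\ge N^{-\beta}$, the fraction of singular values of $Y_N'$ below $s$ is then at most $\mathcal F_N(4s)$.
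- The least singular value of $Y_N'$ is at least $N^{-\alpha-2}$. Indeed, by the bound on the Gaussian density, a given column lies within $N^{-\alpha-3/2}$ of the span of the others with probability at most $N^{-2}$.

On this event, for fixed $s_0>0$, the singular values $s_j$ of $Y_N'$ satisfy
$$\frac1N\sum_{s_j<s_0}\log\frac{s_0}{s_j}\le\int_{N^{-\beta}}^{s_0}\mathcal F_N(4s)\,\frac{ds}s+(\alpha+2)\,\mathcal F_N(4N^{-\beta})\log N .$$
The right side has expectation $O(s_0+N^{-\beta}\log N)$. The logarithm is thus uniformly integrable in probability.

The graph converges locally to the tree and the perturbation vanishes in norm, so the singular value distribution of $Y_N'$ converges in probability to that of $\lambda-A$. Girko's Hermitization lemma [17, Lemma 4.3] states that these two properties, for almost every $\lambda$, imply convergence of the eigenvalue distribution to the measure with potential $L$. This proves part (b). ∎
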